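\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\usepackage{geometry}

\begin{document}

\title{{\bf Optimal bound on the relativistic transformation of temperature for stable and causal fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of the temperature $T'$ that a moving observer infers from
the Lorentz-transformed energy and charge densities of a perfect fluid with rest
temperature $T$. The equation of state is any thermodynamically stable and causal
one. It may be non-barotropic and may involve negative pressure, phase transitions
and any number of conserved charges. For each velocity and each bound on the speed
of sound we obtain the optimal lower bound on $T'/T$, and we show that every larger
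value occurs. In particular, $T'>\varphi^{-5/4}\,T\simeq0.548\,T$, where $\varphi$
is the golden ratio, and this constant cannot be improved. The Planck--Einstein
value $T/\gamma$ never occurs. The laws recently found for $p=w\rho$ and for the
Chaplygin gas follow from a general barotropic formula, which shows that the
cooling found for $-1<w<0$ is caused by instability and not by the sign of the
pressure.
\vspace{5mm}\noindent\\
Keywords: Relativistic temperature transformation; Thermodynamic stability;
Causality; Non-barotropic fluids; Negative pressure; Chaplygin gas
\end{abstract}

\section{Introduction}

Whether a moving body is colder or hotter than the same body at rest is one of the
oldest questions of relativistic thermodynamics. Einstein and Planck obtained
$T'=T/\gamma$ \cite{Einstein,Planck}, Ott obtained $T'=\gamma T$ \cite{Ott}, and
Landsberg argued for $T'=T$ \cite{Landsberg}. It has since become clear that the
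answer depends on the measurement \cite{vanKampen,LM,BV}. Pouryazdan and Vakili
\cite{PV1} recently studied a definite prescription, in which the observer measures
the energy density and converts it into a temperature with the rest-frame equation
of state (EoS). For photon, Maxwell--J\"uttner and electron gases they found that
this temperature increases with velocity.

The fluids used to model dark energy, such as the Chaplygin gas and its
generalization \cite{KMP,BBS}, provide a wider test of this behavior. In \cite{PV2}
the same authors derived the law
\begin{equation}\label{PVlaw}
T'=T\left[\gamma^2(1+wv^2)\right]^{\frac{w}{1+w}}
\end{equation}
for $p=w\rho$, together with its counterpart for $p=-A/\rho^\alpha$. They concluded
that the transformation depends on the EoS and that a constant negative $w$
suppresses the temperature. Both of their families are barotropic, with $T$ treated
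as a function of $\rho$ alone. Since (\ref{PVlaw}) tends to zero as $v\to1$ when
$-1<w<0$, these examples leave open whether anything limits the transformation law
of a general fluid.

In this work we answer this question for all stable and causal perfect fluids. We
find the greatest lower bound of $T'/T$ at every velocity, for any upper limit on
the speed of sound, and we construct smooth equations of state that realize every
larger value. A stable fluid can appear colder in motion, but only by a factor
greater than $\varphi^{-5/4}$, where $\varphi=(1+\sqrt5)/2$. One ingredient is an
inequality between two equilibrium states, of a type known in the theory of dense
matter. Such bounds were obtained at zero temperature by Komoltsev and Kurkela
\cite{KK}, along isentropes in \cite{GKM}, and between states of different entropy
per baryon in \cite{mergers}. Those works constrain the pressure, and we derive the
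form needed here in Section~2. To our knowledge, the resulting bound on the
temperature and its optimality are new. We then return to barotropic fluids,
classify the laws for which $T$ depends only on $\rho$, and identify the results of
\cite{PV2} as extremal cases whenever the fluid is stable.

\section{Relativistic temperature: definition, stability and causality}

We use units with $c=1$. An equilibrium state is specified by the entropy density
and the densities of $k\geq0$ conserved charges, $q=(s,n_1,\dots,n_k)$. The states
form an open convex cone in which $s$ can be increased indefinitely at fixed $n_a$.
The EoS is a continuously differentiable function $\rho(q)$, and the temperature,
chemical potentials, enthalpy density and pressure are given by
\begin{equation}
x\equiv(T,\mu_1,\dots,\mu_k)=\nabla\rho,\qquad H\equiv\rho+p=x\cdot q .
\end{equation}
We assume $T>0$ and $H>0$, but nothing about the sign of $p$. Adiabatic compression
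by a factor $\lambda$ takes $q$ to $\lambda q$, so the isentropes are the rays of
the cone.

For $0<b\leq1$, let $\mathcal F_b$ be the class of such fluids for which
\begin{equation}\label{class}
\begin{array}{l}
\rho(q)\ \text{is convex},\\[1mm]
p(\lambda q)-b\,\rho(\lambda q)\ \text{is nonincreasing in }\lambda\text{ for every }q .
\end{array}
\end{equation}
The first condition is thermodynamic stability. For a twice differentiable EoS, the
second says that the adiabatic speed of sound obeys
\begin{equation}\label{cs}
c_s^2=\frac{q\cdot(\nabla^2\rho)\,q}{H}\leq b .
\end{equation}
Thus $\mathcal F_1$ is the class of all stable and causal fluids. First-order phase
transitions, across which $\rho(q)$ is affine, are allowed.

The energy--momentum tensor is $Hu^\mu u^\nu+p\eta^{\mu\nu}$ and the conserved
currents are $n_au^\mu$. An observer with relative speed $0<v<1$ and Lorentz factor
$\gamma$ therefore measures the densities
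\begin{equation}\label{boost}
\rho'=\gamma^2(\rho+pv^2)=\rho+(\gamma^2-1)H,\qquad n_a'=\gamma n_a .
\end{equation}
We define $T'$ as the temperature that the rest-frame EoS assigns to them:
\begin{equation}\label{def}
q'=(s',\gamma n_1,\dots,\gamma n_k),\qquad\rho(q')=\rho',\qquad T'=T(q').
\end{equation}
The symbols $x'$, $p'$ and $H'$ will also refer to the state $q'$. When $T$ depends
only on $\rho$, this is exactly the definition of \cite{PV2}. Otherwise a rule for
the charges is needed. In \cite{PV1} the chemical potential of the electron gas was
held fixed, whereas we transform the charges along with the energy. This choice
makes $T'$ the reading of a calorimeter. Suppose that a rigid insulating box, at
rest with the observer, is closed around some of the fluid at one instant of the
observer's time. Its walls absorb momentum but do no work, so its contents have the
temperature (\ref{def}) once they reach equilibrium. All our statements concern
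this temperature.

Two consequences of (\ref{class}) will be needed. For the first, put
$K(\lambda)=p(\lambda q)-b\rho(\lambda q)$. Since
$\lambda\,d\rho(\lambda q)/d\lambda=H(\lambda q)$, we have
\begin{equation}
\frac{d}{d\lambda}\left[\lambda^{-1-b}\rho(\lambda q)\right]=\lambda^{-2-b}K(\lambda).
\end{equation}
We integrate from $1$ to $\lambda$. As $K$ is nonincreasing, replacing it by $K(1)$
can only increase this oriented integral, whether $\lambda>1$ or $\lambda<1$. The
result is
\begin{equation}\label{ray}
\rho(\lambda q)\leq\rho+H\,E(\lambda),\qquad
E(\lambda)\equiv\frac{\lambda^{1+b}-1}{1+b},\qquad\lambda>0 .
\end{equation}
Now $E(\gamma)\leq(\gamma^2-1)/2$, so that $\rho(\gamma q)<\rho'$. At fixed charge
densities $\rho$ is a strictly increasing convex function of $s$, and is therefore
unbounded above. Hence the state (\ref{def}) exists, is unique, and satisfies
\begin{equation}\label{delta}
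q'=\gamma q+(\delta,0,\dots,0),\qquad\delta>0 .
\end{equation}
Here $\delta$ is the entropy produced per unit volume of the calorimeter.

For the second consequence, let $\tilde q$ be any other state. Convexity gives
$\rho(\lambda q)\geq\tilde\rho+\tilde x\cdot(\lambda q-\tilde q)
=\lambda\,\tilde x\cdot q-\tilde p$. Together with (\ref{ray}) this yields
\begin{equation}
\frac{\tilde p-p}{H}\geq\lambda\,\frac{\tilde x\cdot q}{H}-1-E(\lambda).
\end{equation}
We choose $\lambda=(\tilde x\cdot q/H)^{1/b}$ if $\tilde x\cdot q>0$, and let
$\lambda\to0$ otherwise. With $t_+=\max(t,0)$, we arrive at
\begin{equation}\label{two}
\tilde p\geq p+\frac Hm\left[\left(\frac{\tilde x\cdot q}{H}\right)_+^{m}-1\right],
\qquad m\equiv\frac{1+b}{b},
\end{equation}
which is the two-state inequality mentioned in the Introduction.

\section{Fluids with an arbitrary equation of state}

Consider any fluid in $\mathcal F_b$, and introduce the dimensionless quantities
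\begin{equation}\label{vars}
y=\frac{p'-p}{bH},\qquad h=\frac{H'}{H}=\gamma^2+by,\qquad
R=\frac{x'\cdot q}{H},\qquad Z=\frac{x\cdot q'}{H},
\end{equation}
where the expression for $h$ follows from (\ref{boost}). The scalar products of
(\ref{delta}) with $x'$ and with $x$ give $T'\delta=H(h-\gamma R)$ and
$T\delta=H(Z-\gamma)$. Therefore $Z>\gamma$, and the unknown entropy production
cancels in the ratio
\begin{equation}\label{exact}
\frac{T'}{T}=\frac{h-\gamma R}{Z-\gamma}.
\end{equation}
This identity holds for any number of charges.

We now apply (\ref{two}) to the pair $q,q'$ in both orders. The two inequalities are
\begin{equation}\label{pair}
R_+^m\leq1+(1+b)y,\qquad\left(\frac Zh\right)^m\leq\frac{\gamma^2-y}{h}.
\end{equation}
They imply $-1/(1+b)\leq y<\gamma^2$, as well as $R\leq F_b(y)$ and $Z\leq G(y)$,
where
\begin{equation}\label{FG}
F_b(y)=\left[1+(1+b)y\right]^{\frac{b}{1+b}},\qquad
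G(y)=(\gamma^2+by)^{\frac1{1+b}}(\gamma^2-y)^{\frac b{1+b}} .
\end{equation}
Thus the numerator of (\ref{exact}) is at least $N(y)$ and its positive denominator
is at most $D(y)$, with
\begin{equation}
N(y)=\gamma^2+by-\gamma F_b(y),\qquad D(y)=G(y)-\gamma .
\end{equation}
The derivatives of these functions are
\begin{equation}\label{derivs}
\frac{dN}{dy}=b-b\gamma\left[1+(1+b)y\right]^{-\frac1{1+b}},\qquad
\frac{dD}{dy}=-\frac{b\,y\,G(y)}{(\gamma^2+by)(\gamma^2-y)} .
\end{equation}
Hence $N$ decreases up to $y=E(\gamma)$ and increases afterwards, and its minimum
$\gamma^2-1-E(\gamma)$ is positive. The function $D$ increases up to $y=0$ and
decreases afterwards. It is positive on $[0,E(\gamma)]$, because
$E(\gamma)<\gamma^2-1$ and
\begin{equation}
G(\gamma^2-1)^{1+b}=1+(1+b)(\gamma^2-1)>1+(1+b)E(\gamma)=\gamma^{1+b}.
\end{equation}
Moving $y$ away from this interval on either side increases $N$ and decreases $D$.
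We conclude that
\begin{equation}\label{main}
\frac{T'}{T}\geq\Lambda_b(\gamma)\equiv
\min_{0\leq y\leq E(\gamma)}
\frac{\gamma^2+by-\gamma\left[1+(1+b)y\right]^{\frac b{1+b}}}
{(\gamma^2+by)^{\frac1{1+b}}(\gamma^2-y)^{\frac b{1+b}}-\gamma}.
\end{equation}
This is our central inequality. It holds for every state of every fluid in
$\mathcal F_b$, and Section~4 shows that it is optimal for all $b$ and $\gamma$.

The minimum is smaller than one, because $N(0)=D(0)=\gamma(\gamma-1)$, while at
$y=0$ the derivative of $N$ is negative and that of $D$ vanishes. To estimate it
from below, we divide the minimum of $N$ by the maximum of $D$:
\begin{equation}\label{simple}
\Lambda_b(\gamma)\geq1-\frac{E(\gamma)-(\gamma-1)}{\gamma(\gamma-1)}
\geq1-\frac b2\left(1-\frac1\gamma\right)>\frac1\gamma .
\end{equation}
The second step uses $d^2E/d\lambda^2\leq b$ for $\lambda\geq1$. In particular,
\emph{no stable and causal fluid gives the Planck--Einstein value $T'=T/\gamma$ at
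any nonzero velocity}. For $b<1$ the first estimate also shows that $\Lambda_b\to1$
as $\gamma\to\infty$. For $b=1/3$ and $\gamma=t^3$, the fraction subtracted in that
estimate is
\begin{equation}
\frac{(t-1)(3t^2+2t+1)}{4t^3(t^2+t+1)}<\frac{3(t-1)}{4t^3}\leq\frac19 ,
\end{equation}
so that $T'>8T/9$ for matter that is nowhere stiffer than radiation.

We next find the optimal velocity-independent constant for the full class
$\mathcal F_1$. For $b=1$, put $e=1-1/\gamma$ and parametrize the interval in
(\ref{main}) by $\sqrt{1+2y}=1+(\gamma-1)t$, with $0\leq t\leq1$. Then
$y=\gamma^2ez$, where
\begin{equation}
z=t\left[1-e\left(1-\frac t2\right)\right],\qquad0\leq z\leq1,\qquad ez\leq\frac12 .
\end{equation}
Dividing $N$ and $D=\sqrt{\gamma^4-y^2}-\gamma$ by $\gamma(\gamma-1)$, we obtain
\begin{equation}\label{Q}
\frac ND=Q(e,t)\equiv\frac{1-eU}{1-eW},\qquad
U=t-\frac{t^2}2,\qquad W=\frac{z^2}{1+S},\qquad S=\sqrt{1-e^2z^2}.
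\end{equation}
Since $eW\leq1/2$, the function $Q$ is continuous on the closed square
$0\leq e,t\leq1$. For $t>0$ we have $\partial_e\ln z\leq-1/2$,
$\partial_e(ez)\leq1$ and $S(1+S)>1$. It follows that
\begin{equation}
\partial_e\ln W=2\,\partial_e\ln z+\frac{ez\,\partial_e(ez)}{S(1+S)}\leq-\frac12 ,
\end{equation}
so $W$ decreases with $e$. Take $0<e_1<e_2\leq1$, let $t$ minimize $Q(e_1,\cdot)$,
and write $W_i=W(e_i,t)$. Because $\Lambda_1<1$, we have $t>0$ and
$W_2<W_1<U\leq1/2$. Therefore
\begin{equation}
Q(e_2,t)<\frac{1-e_2U}{1-e_2W_1}<\frac{1-e_1U}{1-e_1W_1}=Q(e_1,t).
\end{equation}
Thus $\Lambda_1(\gamma)$ is strictly decreasing, and by continuity its limit as
$\gamma\to\infty$ is the minimum of
\begin{equation}
Q(1,t)=\frac{t^2-2t+2}{\sqrt{4-t^4}} .
\end{equation}
In terms of $\zeta=t+2/t\geq3$, one finds
\begin{equation}
Q^4=\frac{(\zeta-2)^4}{\zeta^2(\zeta^2-8)},\qquad
\frac{d\ln Q^4}{d\zeta}=\frac{8(\zeta^2-2\zeta-4)}{\zeta(\zeta-2)(\zeta^2-8)} .
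\end{equation}
The minimum lies at $\zeta=1+\sqrt5=2\varphi$. There $\zeta-2=2/\varphi$ and
$\zeta^2-8=4/\varphi$, which gives $Q^4=\varphi^{-5}$. Consequently, \emph{every
stable and causal fluid satisfies, in every state and at every velocity,}
\begin{equation}\label{golden}
\frac{T'}{T}>\lim_{\gamma\to\infty}\Lambda_1(\gamma)
=\left(\frac{1+\sqrt5}{2}\right)^{-5/4}\simeq0.548 .
\end{equation}

The origin of the bound is easiest to see at low velocity. With $\gamma=1+\epsilon$
and $y=\epsilon t$, expansion gives $N/D=1-b\epsilon(t-t^2)+O(\epsilon^2)$,
uniformly for bounded $t$. Hence
\begin{equation}\label{slow}
\Lambda_b=1-\frac{b\,v^2}{8}+O(v^4).
\end{equation}
On the other hand, for a smooth EoS, direct expansion of (\ref{def}) yields
\begin{equation}\label{local}
\frac{T'}{T}=1+\frac{v^2}{2}\left(\Gamma+\frac{H}{Tc_V}\right)+O(v^4),
\end{equation}
where $\Gamma=q\cdot\nabla\ln T$ is the Gr\"uneisen parameter and
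$c_V=T/\partial_sT$ is the heat capacity per unit volume. The first term describes
compression by the Lorentz factor, and the second the dissipation of kinetic
energy. The Cauchy--Schwarz inequality for $\nabla^2\rho$ gives
$\Gamma^2\leq c_s^2H/(Tc_V)$. The bracket is therefore at least
$\Gamma+\Gamma^2/b\geq-b/4$, in agreement with (\ref{slow}).

At any velocity, convexity and (\ref{delta}) give $T'\geq T(\gamma q)$. Every fluid
that is heated by adiabatic compression thus appears hotter in motion. Cooling
requires anomalous thermal expansion, of the kind shown by water below
$4\,^\circ$C, and (\ref{main}) is the limit that stability and causality place on
this effect.

\section{Fluids that approach the bound}

We now show that no stronger restriction exists. Fix $b$, $\gamma>1$ and any number
$\tau>\Lambda_b(\gamma)$. We shall construct a fluid in $\mathcal F_b$, with one
conserved charge, for which $T'=\tau T$. As in the extremal equations of state of
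\cite{KK}, it consists of maximally stiff phases joined by a transition, which we
smooth into a crossover.

Let $y$ be a minimizer in (\ref{main}) and put $h=\gamma^2+by$. Choose
$0<R<F_b(y)$ so close to $F_b(y)$ that $h-\gamma R<\tau D(y)$, and define
\begin{equation}
Z=\gamma+\frac{h-\gamma R}{\tau},\qquad\text{so that}\qquad\gamma<Z<G(y).
\end{equation}
Both inequalities (\ref{pair}) are then strict. Take any $T,n,H>0$, any real $p$,
and a number $0<\theta<1$ with $\theta\tau<R$. We prescribe two states by
\begin{equation}\label{data}
\begin{aligned}
q_0&=\left(\frac{\theta H}{T},\,n\right),&
x_0&=\left(T,\,\frac{(1-\theta)H}{n}\right),& p_0&=p,\\
q_1&=\gamma q_0+\left(\frac{(Z-\gamma)H}{T},\,0\right),&
x_1&=\left(\tau T,\,\frac{(R-\theta\tau)H}{n}\right),& p_1&=p+byH .
\end{aligned}
\end{equation}
All components of $q_i=(s_i,n_i)$ and $x_i=(T_i,\mu_i)$ are positive, and
\begin{equation}\label{products}
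H_0\equiv x_0\cdot q_0=H,\qquad H_1\equiv x_1\cdot q_1=hH,\qquad
x_1\cdot q_0=RH,\qquad x_0\cdot q_1=ZH .
\end{equation}
The energy densities $\rho_i=H_i-p_i$ obey $\rho_1=\rho_0+(\gamma^2-1)H$, and
$n_1=\gamma n_0$. Any fluid that contains these two states therefore has
$T'=\tau T$ in the state $q_0$.

We specify the fluid through its pressure as a function of the temperature and the
chemical potential, denoted by $\xi=(\xi_1,\xi_2)$. For $r>1$, $i=0,1$ and
$\theta_i=T_is_i/H_i\in(0,1)$, define on $\mathbb R^2$
\begin{equation}\label{phases}
L_i(\xi)=\left[\theta_i\left|\frac{\xi_1}{T_i}\right|^r
+(1-\theta_i)\left|\frac{\xi_2}{\mu_i}\right|^r\right]^{1/r},\qquad
P_i(\xi)=p_i+\frac{H_i}{m}\left[L_i(\xi)^m-1\right].
\end{equation}
Each $L_i$ is a norm, so each $P_i$ is convex. Moreover, $P_i(x_i)=p_i$ and
$\nabla P_i(x_i)=q_i$. As $r\to1$, Eq.~(\ref{products}) gives $L_0(x_1)\to R$ and
$L_1(x_0)\to Z/h$. Since (\ref{pair}) is strict, we can fix $r>1$ and
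$\varepsilon>0$ such that
\begin{equation}\label{gap}
P_0(x_1)<p_1-\varepsilon,\qquad P_1(x_0)<p_0-\varepsilon .
\end{equation}
Let $j(t)$ be the convolution of $t_+$ with a smooth even probability density
supported in $[-\varepsilon,\varepsilon]$. It is smooth, nonnegative and convex, has
slope between $0$ and $1$, and equals $t_+$ for $|t|\geq\varepsilon$. We take
\begin{equation}\label{P}
P=P_0+j(P_1-P_0),\qquad\rho(q)=\max_{\xi\in\mathbb R^2}\left[\xi\cdot q-P(\xi)\right].
\end{equation}
By (\ref{gap}), $P$ coincides with $P_i$ near $x_i$. Being a convex nondecreasing
function of $P_0$ and $P_1$, it is convex. It is also continuously differentiable
and grows faster than linearly, so the maximum in (\ref{P}) is attained, at a point
where $\nabla P(\xi)=q$.

It remains to verify that this EoS belongs to $\mathcal F_b$. In the open quadrant
$\xi_1,\xi_2>0$ the functions $P_i$ are smooth, and $m-1=1/b$ gives
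\begin{equation}\label{hess}
\nabla^2P_i=\frac{H_i}{b}\,L_i^{m-2}\,\nabla L_i\otimes\nabla L_i
+H_iL_i^{m-1}\,\nabla^2L_i .
\end{equation}
The matrix $\nabla^2L_i$ is positive semidefinite, and its only null direction is
$\xi$, for which $\xi\cdot\nabla L_i=L_i>0$. Thus $\nabla^2P_i$ is positive
definite. Since $\nabla P_i=H_iL_i^{m-1}\nabla L_i$, Eq.~(\ref{hess}) also implies,
for every vector $a$,
\begin{equation}\label{matrix}
(a\cdot\nabla P_i)^2\leq b\,(\xi\cdot\nabla P_i)\;a\cdot(\nabla^2P_i)\,a .
\end{equation}
(Stability and causality are similarly combined into one matrix condition in
\cite{agnostic}.) If $c_1$ is the slope of $j$ at $P_1-P_0$ and $c_0=1-c_1$, then
\begin{equation}
\nabla P=c_0\nabla P_0+c_1\nabla P_1,\qquad
\nabla^2P\geq c_0\nabla^2P_0+c_1\nabla^2P_1>0 .
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{matrix}) therefore holds for $P$ as well.

Throughout $\mathbb R^2$, each component of $\nabla P$ has the sign of the
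corresponding component of $\xi$. Hence $\nabla P$ maps the open quadrant onto
itself, and it is a diffeomorphism because $\nabla^2P>0$ there. On the cone
$s,n>0$ the function $\rho(q)$ is consequently smooth, with $\nabla\rho=\xi$ and
$\nabla^2\rho=(\nabla^2P)^{-1}>0$. Its temperature and enthalpy density are
positive, its pressure is $P$, and it contains the states (\ref{data}). Finally,
the choice $a=(\nabla^2\rho)\,q$ in (\ref{matrix}) for $P$ gives
$q\cdot(\nabla^2\rho)\,q\leq b\,\xi\cdot q$, which is (\ref{cs}).

We have thus established the converse of (\ref{main}): \emph{every number greater
than $\Lambda_b(\gamma)$ is the value of $T'/T$ for a smooth, strictly stable fluid
with $0<c_s^2\leq b$}. In particular, the function $\Lambda_b$ and the constant in
(\ref{golden}) are optimal, and $T'/T$ has no upper bound on $\mathcal F_b$. Since
$\Lambda_b<1$, at every nonzero velocity there are stable and causal fluids that
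appear colder, and their rest pressure can be given either sign.

\section{Barotropic fluids}

More can be said when a fluid in $\mathcal F_b$ obeys a continuously differentiable
relation $p=p(\rho)$, so that $0\leq c_s^2=dp/d\rho\leq b$. Define
\begin{equation}
\Theta(\rho)=\exp\int^\rho\frac{dp}{\rho+p},\qquad Y=\frac{\rho+p}{\Theta},
\qquad\text{for which}\qquad\frac{dY}{d\rho}=\frac1\Theta .
\end{equation}
Regarded as a function of $q$, the quantity $Y$ satisfies
\begin{equation}\label{TY}
q\cdot\nabla Y=Y,\qquad T=\Theta(\rho)\,\partial_sY .
\end{equation}
Thus $Y$ is homogeneous of degree one, and $T\propto\Theta$ along each isentrope,
which is the relation used in \cite{PV2}. The sublevel sets of $Y$ are those of
$\rho$ and are convex. A positive function that is homogeneous of degree one and
has convex sublevel sets is itself convex. By (\ref{delta}) we then have
$\partial_sY(q')\geq\partial_sY(\gamma q)=\partial_sY(q)$, and so
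\begin{equation}\label{baro}
\frac{T'}{T}\geq f(\ell)\equiv\frac{\Theta(\rho+H\ell)}{\Theta(\rho)}\geq1,
\qquad\ell\equiv\gamma^2v^2=\gamma^2-1 .
\end{equation}
If $T$ depends only on $\rho$, then $T'$ can be evaluated on the isentrope through
$q$, and $T'/T=f$ exactly. This is the case, in particular, when there are no
conserved charges. Equation (\ref{baro}) shows that a stable barotropic fluid never
appears colder, and that the prescription of \cite{PV2} gives the lowest
temperature compatible with a given stable $p(\rho)$.

To find which functions $f$ can occur, regard $h=H'/H$ as a function of $\ell$.
With $c_s^2$ evaluated at $\rho'$, we have
\begin{equation}\label{ode}
\frac{dh}{d\ell}=1+c_s^2,\qquad\frac{df}{d\ell}=\frac{c_s^2f}{h},\qquad h(0)=f(0)=1 .
\end{equation}
It follows that $h\leq1+(1+b)\ell$ and $d\ln f/d\ln h\leq b/(1+b)$. Therefore
\begin{equation}\label{upper}
f(\ell)\leq F_b(\ell)=\left[\gamma^2(1+bv^2)\right]^{\frac b{1+b}},
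\end{equation}
with equality precisely when $c_s^2=b$ throughout $[\rho,\rho']$. So
(\ref{PVlaw}) with $w=b$ is the largest of these laws. Equations (\ref{ode}) also
give $d(h/f)/d\ell=1/f$, and hence the inversion formulas
\begin{equation}\label{inverse}
\rho'+p'=HfJ,\qquad c_s^2(\rho')=J\,\frac{df}{d\ell},\qquad
J(\ell)\equiv1+\int_0^\ell\frac{dt}{f(t)} .
\end{equation}
Given the rest values of $\rho$ and $p$, one curve $f$ thus determines the EoS at
all higher densities.

Conversely, let $f>0$ be continuously differentiable on $[0,\infty)$, with $f(0)=1$
and
\begin{equation}\label{criterion}
0\leq J\,\frac{df}{d\ell}\leq b .
\end{equation}
For constants $s_0,H_0>0$ and $\rho_0$, define a fluid without charges by
$s=s_0J(\ell)$ and $\rho=\rho_0+H_0\ell$. Its temperature is $H_0f/s_0$, and
$c_s^2=d\ln T/d\ln s=J\,df/d\ell$. Condition (\ref{criterion}) gives $f\leq J^b$,
so $dJ/d\ell\geq J^{-b}$ and all $s\geq s_0$ are covered. Continuing to $s<s_0$
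with constant $c_s^2$, we obtain a member of $\mathcal F_b$ whose law is $f$. Hence
(\ref{criterion}) is both necessary and sufficient. For example, Landsberg's law
$f=1$ corresponds to $c_s^2=0$. Ott's law $f=\sqrt{1+\ell}$ gives $J=2\gamma-1$ and
$c_s^2=1-1/(2\gamma)$, so it holds at all velocities for one rest state of a causal
fluid.

These results also settle the role of negative pressure. Adding a vacuum energy,
$\rho\to\rho+B$ and $p\to p-B$, leaves $x$, $H$ and $\rho'-\rho$ unchanged. It
therefore leaves $T'$ unchanged for any fluid, although it can reverse the sign of
$p$. By (\ref{ode}), the direction of the effect in a barotropic fluid is set by the
sign of $c_s^2$. For $p=w\rho$ with $-1<w<0$, Eqs.~(\ref{ode}) still reproduce
(\ref{PVlaw}), but $c_s^2=w$ is negative. It is this instability that allows $T'$
to decrease to zero and to pass below (\ref{golden}). The stable fluid
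$p=b\rho-(1+b)B$, with $T=T(\rho)$, can have the same $\rho$ and the same negative
$p$ at rest, and it follows the increasing law $F_b$.

\section{Chaplygin gas}

As an application, consider the generalized Chaplygin gas $p=-A/\rho^\alpha$, with
$A>0$, $0<\alpha\leq1$ and $\rho^{1+\alpha}>A$, and give it a conserved particle
number. In this case $Y=(\rho^{1+\alpha}-A)^{1/(1+\alpha)}$ and
$\Theta=(Y/\rho)^\alpha$. Since $Y$ must be homogeneous and convex, the stable
equations of state are
\begin{equation}\label{chap}
\rho^{1+\alpha}=A+\left[n\,g(\sigma)\right]^{1+\alpha},\qquad
T=\Theta(\rho)\,\frac{dg}{d\sigma},\qquad\sigma=\frac sn ,
\end{equation}
where $g$ is positive and convex, with positive derivative. Each of them belongs to
$\mathcal F_\alpha$, because $\rho$ is a convex increasing function of
$Y=ng(\sigma)$ and $c_s^2=\alpha A/\rho^{1+\alpha}<\alpha$. The freedom to choose a
function of the entropy is familiar from \cite{Santos}.

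Let $\omega=-p/\rho\in(0,1)$ refer to the rest state. The boost multiplies $\rho$
and $Y$ by the factors
\begin{equation}
X=\gamma^2(1-\omega v^2),\qquad
J=\left(\frac{X^{1+\alpha}-\omega}{1-\omega}\right)^{\frac1{1+\alpha}},
\end{equation}
respectively. It therefore multiplies $\Theta$ by $(J/X)^\alpha$ and $g$ by
$J/\gamma$. Take $g\propto\sigma^{1/(1-\kappa)}$ for $0\leq\kappa<1$ and
$g\propto\exp\sigma$ for $\kappa=1$, so that $dg/d\sigma\propto g^\kappa$. We then
obtain the exact law
\begin{equation}\label{chaplaw}
\frac{T'}{T}=\left(\frac JX\right)^{\alpha}\left(\frac J\gamma\right)^{\kappa}.
\end{equation}

The case $\kappa=0$ is the Chaplygin law of \cite{PV2}. It increases to the finite
limit $(1-\omega)^{-\alpha/(1+\alpha)}$, which reflects the known maximal
temperature of this gas \cite{Santos,Myung}. For $\kappa>0$ there is no saturation,
and $T'/T$ grows like $\gamma^\kappa$. For $\kappa=1$ the relation
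$T\propto(\rho+p)/n$ holds with the same constant on all isentropes, and
(\ref{chaplaw}) becomes
\begin{equation}
\frac{T'}{T}=\gamma+\frac{\omega\,(1-X^{-\alpha})}{\gamma\,(1-\omega)},
\end{equation}
which approaches Ott's law at high velocity. Gases with the same $p(\rho)$, and
hence the same cosmological expansion history, can thus have bounded or unbounded
transformed temperatures. By (\ref{baro}), none of them falls below the curve
$\kappa=0$.

\section{Conclusion}

We have determined the range of the relativistic temperature over all stable and
causal perfect fluids. If $c_s^2\leq b$, then $T'/T$ is at least the function
$\Lambda_b(\gamma)$ of Eq.~(\ref{main}), and every larger value is realized by a
smooth EoS. With causality alone, this bound starts as $1-v^2/8$ and decreases
strictly to $\varphi^{-5/4}$. The transformation law depends on the EoS, but its
optimal lower limit depends only on the velocity and on the largest speed of sound.

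The examples of \cite{PV2} have a definite place within this range. When stable,
they give the lowest temperatures allowed by their pressure laws, while the linear
EoS gives the highest temperature among barotropic fluids with $T=T(\rho)$ and the
same bound on the sound speed. The sign of the pressure has no effect. A stable
fluid can appear colder only if it is non-barotropic and has anomalous thermal
expansion.

The bound applies to the calorimetric temperature (\ref{def}), and it does not
restrict other notions such as the directional temperature of radiation. The fluids
that approach it are thermodynamic constructions, chosen separately for each
velocity, and we have not derived them from a microscopic theory. How closely an
interacting field theory can approach the constant $\varphi^{-5/4}$ remains an open
question.

\end{document}
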